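\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Weak order two of the Ninomiya--Victoir algorithm\\ by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the algorithm of Ninomiya and Victoir~\cite{NV} has weak order $2$. The usual proofs rely on derivative estimates for the diffusion semigroup, obtained from the theory of stochastic flows. We replace these estimates by one integration by parts, carried out for each vector field separately. The vector fields may grow linearly, and the It\^o drift need not be Lipschitz.

\medskip\noindent
\emph{2020 Mathematics Subject Classification.} 65C30, 60H35.\\
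\emph{Keywords.} Ninomiya--Victoir algorithm, weak approximation, splitting method, energy estimate.
\end{abstract}

\section{Introduction}

\subsection{The Problem and its Background}

Let $B=(B^1,\dots,B^d)$ be a standard Brownian motion, and let $Y$ solve the Stratonovich equation
\begin{equation}\label{eq:sde}
Y(t,x)=x+\int_0^tV_0(Y(s,x))\,ds+\sum_{i=1}^d\int_0^tV_i(Y(s,x))\circ dB^i_s,
\qquad V_i\in C_b^\infty(\R^N;\R^N).
\end{equation}
Here $C_b^\infty$ means smooth, with bounded partial derivatives of every order $\ge1$. The functions themselves may be unbounded, so both usual meanings of this symbol are covered.

Ninomiya and Victoir~\cite{NV} approximate $E[f(Y(1,x))]$ by following one vector field at a time, in an order chosen by a coin toss. Their main theorem says that $n$ steps give an error $O(n^{-2})$. The cancellation behind this rate is easy to see on a single step. The real work is to add up $n$ local errors, since each of them involves six derivatives of a function that changes from step to step.

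\subsection{Notation}

We identify a vector field $V$ with the operator $V\cdot\nabla$, write $s\mapsto\exp(sV)y$ for its integral curve through $y$, and set
\[
L_0=V_0,\qquad L_i=\tfrac12V_i^2\quad(1\le i\le d),\qquad L=L_0+\dots+L_d .
\]
Let $\rho(y)=(1+|y|^2)^{1/2}$. For $q\ge0$, let $\D_q$ be the space of smooth functions $g$ with $\partial^\alpha g=O(\rho^q)$ for every multi-index $\alpha$. Then $C_b^\infty(\R^N)\subset\D_1$ and $V_i\D_q\subset\D_{q+1}$. We use one inner product, which is finite on $\D_3$:
\[
(u,v)=\sum_{|\alpha|\le N+6}\int_{\R^N}\partial^\alpha u\,\partial^\alpha v\,w\,dy,
\qquad w=\rho^{-2p},\quad p=N+3,\qquad \|u\|^2=(u,u).
\]
The letter $C$ stands for constants depending only on $N$, $d$, and upper bounds for $|V_i(0)|$ and for the derivatives of the $V_i$ of orders $1$ to $N+6$. A subscript signals further dependence.

\subsection{Earlier Methods}

\subsubsection{Derivatives of the exact semigroup}

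The proof in~\cite{NV} compares the expansions of one step and leaves the summation to the reader. Detailed treatments are given by Tanaka and Kohatsu-Higa~\cite[Theorems 4.1 and 5.1]{TK} and by Alfonsi~\cite{A}; see also~\cite{DT,OTV}. Write $P_tf(x)=E[f(Y(t,x))]$, and let $Q$ be the transition operator for one step of length $h=1/n$. The standard argument starts from
\[
P_1-Q^n=\sum_{k=0}^{n-1}Q^k(P_h-Q)P_{1-(k+1)h}.
\]
It therefore needs bounds on six derivatives of $P_tf$. These come from the smooth dependence of $Y(t,x)$ on $x$ and from moment estimates for its derivatives~\cite{IW,K}. For unbounded coefficients it also needs moment bounds for the scheme that are uniform in $n$.

\subsubsection{Derivatives of the scheme}

One can telescope in the opposite order, so that the derivatives fall on $Q^kf$. This is also classical. It is used, for instance, by Alfonsi and Bally~\cite{AB}, whose general framework assumes derivative bounds for both $Q^k$ and $P_t$.

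Gy\"ongy and Krylov~\cite{GK1,GK2} analyse splitting methods in Sobolev spaces, for degenerate parabolic equations with bounded coefficients. Their work is the closest in spirit to ours. We borrow from it the use of Sobolev norms and the device of placing the substeps one after another on a single time axis.

Our energy estimate rests on the fact that a vector field is skew-symmetric up to a bounded operator. In $L^2$ this is the familiar first step in the study of sums of squares~\cite{H}, and Bhar and Rajeev~\cite{BR} use the same principle in Hermite--Sobolev spaces.

The purpose of this note is to show that these ideas, put together, remove the regularity theory of~\eqref{eq:sde} from the proof. We have not found this argument in the literature.

\section{Presentation of the new Proof}

The statement below is the main theorem of~\cite{NV}, with the dependence on $f$ and $x$ made explicit.

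\begin{theorem}\label{th:main}
Let $n\ge1$ and $h=1/n$. Let $\Lambda_k$ and $Z_k$, $0\le k<n$, be independent, with $\Lambda_k$ uniform on $\{-1,+1\}$ and $Z_k$ standard normal in $\R^d$. Put $X_0=x$ and
\[
X_{k+1}=\begin{cases}
\exp(\frac h2V_0)\exp(\sqrt hZ_k^1V_1)\cdots\exp(\sqrt hZ_k^dV_d)\exp(\frac h2V_0)X_k&\text{if }\Lambda_k=+1,\\[3pt]
\exp(\frac h2V_0)\exp(\sqrt hZ_k^dV_d)\cdots\exp(\sqrt hZ_k^1V_1)\exp(\frac h2V_0)X_k&\text{if }\Lambda_k=-1.
\end{cases}
\]
Then, for every $f\in C_b^\infty(\R^N)$,
\begin{equation}\label{eq:main}
\bigl|E[f(X_n)]-E[f(Y(1,x))]\bigr|\le\frac{C\rho(x)^{N+9}\|f\|}{n^2}.
\end{equation}
If $f$ and the $V_i$ are bounded, the error is at most $C_f/n^2$ uniformly in $x$.
\end{theorem}

Before the proof we record three routine facts.

\medskip\noindent
\emph{(a) The substeps.} For $0\le t\le1$ put
\[
T^0_tg(y)=g(\exp(tV_0)y),\qquad T^i_tg(y)=E[g(\exp(B^i_tV_i)y)]\quad(1\le i\le d).
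\]
Gronwall's lemma, applied to the ODE and then successively to its derivatives in $y$, gives
\[
\rho(\exp(sV_i)y)\le e^{C|s|}\rho(y),\qquad
|\partial_y^\alpha\exp(sV_i)y|\le C_\alpha e^{C_\alpha|s|}\quad(|\alpha|\ge1).
\]
Gaussian variables have exponential moments. Hence $T^i_t\rho^q\le C_q\rho^q$, and $T^i_t$ maps $\D_q$ into itself with bounds uniform in $t$. Also $\partial_s[g\circ\exp(sV_i)]=(V_ig)\circ\exp(sV_i)=V_i[g\circ\exp(sV_i)]$. So It\^o's formula for $B^i$, or the chain rule if $i=0$, gives
\begin{equation}\label{eq:heat}
\partial_tT^i_tg=T^i_tL_ig=L_iT^i_tg,\qquad g\in\D_q .
\end{equation}

\noindent
\emph{(b) The diffusion.} Write $Y_t=Y(t,x)$. Since $|L\rho^q|\le C_q\rho^q$, It\^o's formula, stopping and Gronwall's lemma give $E[\rho(Y_t)^q]\le C_q\rho(x)^q$ for $t\le1$. As all moments are finite, It\^o's formula yields
\begin{equation}\label{eq:dynkin}
\frac{d}{dt}E[g(Y_t)]=E[Lg(Y_t)],\qquad g\in\D_q .
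\end{equation}

\noindent
\emph{(c) Pointwise bounds.} The fundamental theorem of calculus in each variable gives
$|v(y)|\le\sum_{\beta\in\{0,1\}^N}\int_{y+[0,1]^N}|\partial^\beta v|$.
By Cauchy--Schwarz, $|\partial^\alpha g|\le C\rho^p\|g\|$ for $|\alpha|\le6$. The operator $L_iL_jL_k$ has order at most $6$, and its coefficients are bounded by $C\rho^6$. Therefore
\begin{equation}\label{eq:point}
|L_iL_jL_kg|\le C\rho^{p+6}\|g\|,\qquad g\in\D_1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By independence, $E[f(X_n)]=Q^nf(x)$, where
\[
Q=\tfrac12\bigl(T^0_{h/2}T^1_h\cdots T^d_hT^0_{h/2}+T^0_{h/2}T^d_h\cdots T^1_hT^0_{h/2}\bigr).
\]

\emph{Step 1: stability.} Let $V$ be one of the $V_i$, and let $u,v\in\D_2$. We have
\[
(Vu,v)+(u,Vv)=\sum_{|\alpha|\le N+6}\int
\Bigl(V(\partial^\alpha u\,\partial^\alpha v)
+[\partial^\alpha,V]u\;\partial^\alpha v
+\partial^\alpha u\;[\partial^\alpha,V]v\Bigr)w\,dy .
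\]
By Leibniz's rule, the commutator $[\partial^\alpha,V]$ has order at most $|\alpha|$. Its coefficients involve only derivatives of $V$ of positive order, so they are bounded. The first term integrates by parts to $-\int\partial^\alpha u\,\partial^\alpha v\,\Div(wV)\,dy$, with no contribution from infinity because $\partial^\alpha u\,\partial^\alpha v\,wV=O(\rho^{-2N-1})$. Moreover $|\Div(wV)|\le(|\Div V|+2p|V|/\rho)\,w\le Cw$. Thus
\begin{equation}\label{eq:skew}
|(Vu,v)+(u,Vv)|\le C\|u\|\,\|v\| .
\end{equation}
For $u\in\D_1$, apply this to the pairs $u,u$ and $Vu,u$:
\[
2(Vu,u)\le C\|u\|^2,\qquad
(V^2u,u)\le-\|Vu\|^2+C\|Vu\|\,\|u\|\le\tfrac14C^2\|u\|^2 .
\]
So $(L_iu,u)\le C\|u\|^2$ for every $i$. For $g\in\D_1$, equation~\eqref{eq:heat} now gives
$\frac{d}{dt}\|T^i_tg\|^2\le2C\|T^i_tg\|^2$, that is, $\|T^i_tg\|\le e^{Ct}\|g\|$. Hence $\|Qg\|\le e^{C(d+1)h}\|g\|$, and
\begin{equation}\label{eq:stab}
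\|Q^kf\|\le C\|f\|,\qquad 0\le k\le n .
\end{equation}

\emph{Step 2: one step.} Cut $[0,d+1]$ into consecutive intervals of lengths $\frac12,1,\dots,1,\frac12$, and let $A(s)$ equal $L_0,L_1,\dots,L_d,L_0$ on them. Then $\int A(s)\,ds=L$. Put $S_0=I$, and $S_s=S_aT^i_{(s-a)h}$ on the interval $[a,b]$ that carries $L_i$. Thus $S_{d+1}$ is the first product in $Q$. By~\eqref{eq:heat}, $S_sg=g+h\int_0^sS_rA(r)g\,dr$ for $g$ in any $\D_q$. Substituting this identity into itself twice gives, for $g\in\D_1$,
\[
S_{d+1}g=g+hLg+h^2\!\!\iint\limits_{r<s}\!A(r)A(s)g\,dr\,ds
+h^3\!\!\iiint\limits_{r<s<t}\!S_rA(r)A(s)A(t)g\,dr\,ds\,dt ,
\]
where all variables range over $[0,d+1]$. Each $S_r$ is a product of at most $d+2$ of the positive operators in~(a). By~\eqref{eq:point}, the last term is therefore bounded by $Ch^3\rho^{p+6}\|g\|$.

The second product in $Q$ is obtained by replacing $A(s)$ with $A(d+1-s)$. In the double integral, this replaces the triangle $r<s$ with the triangle $r>s$. The two triangles fill the square, over which $A(r)A(s)$ integrates to $L^2$. With $M=I+hL+\frac12h^2L^2$, we obtain
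\begin{equation}\label{eq:local}
|Qg-Mg|\le Ch^3\rho^{p+6}\|g\| .
\end{equation}

\emph{Step 3: summation.} Let $g\in\D_1$ and $0\le t\le1-h$. By~\eqref{eq:dynkin} and Taylor's formula,
\[
E[g(Y_{t+h})]=E[Mg(Y_t)]+\int_0^h\tfrac12(h-s)^2E[L^3g(Y_{t+s})]\,ds .
\]
Together with \eqref{eq:point}, \eqref{eq:local} and the moment bound in~(b), this gives
\[
\bigl|E[g(Y_{t+h})]-E[Qg(Y_t)]\bigr|\le Ch^3\rho(x)^{p+6}\|g\| .
\]
Take $g=Q^kf$ and $t=1-(k+1)h$, and add over $k=0,\dots,n-1$. The differences telescope to $E[f(Y_1)]-Q^nf(x)$. By~\eqref{eq:stab}, the bounds add up to at most $Ch^2\rho(x)^{p+6}\|f\|$. This proves~\eqref{eq:main}.

Finally, suppose that $f$ and the $V_i$ are bounded. Apply~\eqref{eq:main}, with starting point $0$, to $f(x+\cdot)$ and $V_i(x+\cdot)$. Both $C$ and $\|f(x+\cdot)\|$ are bounded uniformly in $x$, which gives the last assertion.
\end{proof}

\begin{remark}
Only fact~(b) is used about $Y$. The starting point stays fixed, and we never differentiate $Y(t,x)$ in $x$. Neither the backward Kolmogorov equation for $L$ nor the Markov property of $Y$ enters the proof.
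\end{remark}

\section{Example: a Vector Field of Linear Growth}

\subsection{The role of the Hilbert norm}

Let $N=1$ and $V_1(y)=y+\sin y$, and let the other vector fields be bounded elements of $C_b^\infty$. The It\^o drift of~\eqref{eq:sde} is $b=\frac12V_1V_1'$ plus a Lipschitz function, and
\[
b'(y)=\tfrac12\bigl((1+\cos y)^2-(y+\sin y)\sin y\bigr)
\]
equals $y/2$ at the points $y=2\pi j-\pi/2$. So the It\^o drift is not Lipschitz. Theorem~\ref{th:main} applies to this equation, whereas the hypotheses of~\cite{TK}, which require bounded derivatives of the It\^o drift, do not hold.

The example also explains our choice of norm. For $g(y)=y$, equation~\eqref{eq:heat} gives $\partial_t(T^1_tg)'|_{t=0}=b'$, which is not bounded above. Hence there is no $\kappa$ such that $\sup|(T^1_tg)'|\le e^{\kappa t}\sup|g'|$ for all small $t$. In Step~1 we never expand $V_1^2$, so the coefficient $b'$ never has to be estimated.

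\subsection{Comparison to the standard proof}

Steps~2 and~3 correspond to the local expansion and the telescoping sum of the standard proof, and the cancellation in Step~2 is that of~\cite{NV}. The saving is in the remaining part. The standard proof needs the differentiability of the stochastic flow, moment estimates for its derivatives up to order six and, for unbounded coefficients, moment estimates for the iterated scheme. Here all of these are replaced by Step~1 and the elementary bound~(c).

There are two costs, and neither affects the theorem. Our constant involves $N+6$ derivatives of $f$ instead of six. Also, Step~1 uses the heat equation~\eqref{eq:heat}, so it does not cover variants of the algorithm in which the Gaussian variables are replaced by discrete ones.

\begin{thebibliography}{99}

\bibitem{A} A.~Alfonsi, \emph{High order discretization schemes for the CIR process: application to affine term structure and Heston models}, Math. Comp. \textbf{79} (2010), 209--237.

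\bibitem{AB} A.~Alfonsi and V.~Bally, \emph{A generic construction for high order approximation schemes of semigroups using random grids}, arXiv:1905.08548.

\bibitem{BR} S.~Bhar and B.~Rajeev, \emph{Differential operators on Hermite Sobolev spaces}, Proc. Indian Acad. Sci. Math. Sci. \textbf{125} (2015), 113--125.

\bibitem{DT} P.~D\"orsek and J.~Teichmann, \emph{A semigroup point of view on splitting schemes for stochastic (partial) differential equations}, arXiv:1011.2651.

\bibitem{GK1} I.~Gy\"ongy and N.~Krylov, \emph{On the splitting-up method and stochastic partial differential equations}, Ann. Probab. \textbf{31} (2003), 564--591.

\bibitem{GK2} I.~Gy\"ongy and N.~Krylov, \emph{An accelerated splitting-up method for parabolic equations}, arXiv:math/0412338.

\bibitem{H} L.~H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. \textbf{119} (1967), 147--171.

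\bibitem{IW} N.~Ikeda and S.~Watanabe, \emph{Stochastic Differential Equations and Diffusion Processes}, 2nd ed., North-Holland, 1989.

\bibitem{K} H.~Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}, Cambridge University Press, 1990.

\bibitem{NV} S.~Ninomiya and N.~Victoir, \emph{Weak approximation of stochastic differential equations and application to derivative pricing}, Appl. Math. Finance \textbf{15} (2008), 107--121.

\bibitem{OTV} K.~Oshima, J.~Teichmann and D.~Velu\v{s}\v{c}ek, \emph{A new extrapolation method for weak approximation schemes with applications}, arXiv:0911.4380.

\bibitem{TK} H.~Tanaka and A.~Kohatsu-Higa, \emph{An operator approach for Markov chain weak approximations with an application to infinite activity L\'evy driven SDEs}, Ann. Appl. Probab. \textbf{19} (2009), 1026--1062.

\end{thebibliography}

\end{document}
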